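\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cusp}{\mathbf{S}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

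\title[Local systems on $d$-elliptic loci]{A short proof of Petersen's theorem on local systems on $d$-elliptic loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petersen's formulas for the inner cohomology of local systems on the moduli stack of $d$-elliptic abelian surfaces. All three formulas follow from the nonvanishing of one explicit symmetric tensor for each irreducible representation of $\SL_2(\Z/d)$, and this tensor is nonzero because one of its coordinates is a sum of squares. The argument replaces both a $p$-adic conjugacy lemma and a theorem of Ng, Wang and Wilson whose proof uses the classification of these representations.
\end{abstract}

\maketitle

\section{Introduction}

Two elliptic curves can be glued along their $d$-torsion to form a principally polarized abelian surface. The moduli stack $\E_d$ of the surfaces so obtained is a quotient of the square of the modular curve $Y(d)$ by the group $G\rtimes\sym_2$, where $G=\SL_2(\Z/d)$. Petersen \cite[Theorem 5.3]{Pe} used this to express the inner cohomology of the natural local systems on $\E_d$ through tensor products, exterior squares and symmetric squares of Hodge structures attached to cusp forms for $\Gamma(d)$.

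The K\"unneth formula reduces his theorem to two facts about an irreducible representation $\rho$ of $G$ and its conjugate $\rho^\eps$ by the matrix $\eps=\smat{1}{0}{0}{-1}$. The first is that $\rho\otimes\rho^\eps$ contains an invariant line. In \cite[Lemma 2.7, Proposition 2.9]{Pe} this is proved by comparing characters, after showing that each element of $\SL_2(\Z_p)$ is inverted by a matrix of determinant $-1$. That step uses a division into cases and Hensel's lemma, with a separate calculation for $p=2$.

The second fact is that exchanging the two factors acts on the invariant line by $+1$. If it acted by $-1$, the exterior and symmetric squares belonging to $\rho$ would trade places. This sign is a twisted Frobenius--Schur indicator \cite{KM}. It is used tacitly in \cite{Pe}, and it does not follow formally from the first fact (Remark \ref{sign}). For $d$ an odd prime it is covered by Vinroot's work on finite symplectic groups \cite{Vi}. For general $d$ it can be extracted from a theorem of Ng, Wang and Wilson \cite[Theorem 2.10]{NWW}, who work through the Nobs--Wolfart list \cite{NW} of irreducible representations of $\SL_2(\Z/p^k)$.

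In this article we obtain both facts at once by writing down a generator of the line. For a suitable eigenvector $v$ of $\smat{1}{1}{0}{1}$ it is
\[ \sum_{g\in G} gv\otimes \eps g\eps^{-1}v. \]
This tensor is visibly invariant and symmetric, and two identities between $2\times2$ matrices show that it is nonzero. We need no $p$-adic equations, characters or classification, and the prime $2$ plays no special role.

The passage from geometry to representation theory is Petersen's, and we keep it. The matrix identities are an instance of Gelfand's trick, as used to prove uniqueness of Whittaker models over finite fields \cite{GG}; for such models over finite local rings see Patel and Singla \cite{PS}. The idea of reading off a sign from a Whittaker vector appears in Prasad's paper \cite{Pr}, and the existence of $v$ is a case of Wohlfahrt's level theorem \cite{Wo}. Our contribution is to observe that these ideas apply directly to every irreducible representation of $G$ once it is taken at its exact level. None of these results on representations is assumed below.

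The article is organized as follows. Section 2 presents $\E_d$ as a quotient and constructs the tensor. Section 3 defines the local systems, and Section 4 states and proves the theorem.

\begin{convention}
We work over $\C$ and fix $d\geq1$. Quotients are stack quotients. Cohomology groups carry their usual mixed Hodge structures, which are respected by pullback and by the K\"unneth isomorphism. Statements in \cite{Pe} are quoted from the arXiv version.
\end{convention}

\section{The $d$-elliptic loci and their symmetries}

\begin{defn}
Let $(A,\Theta)$ be a principally polarized abelian surface, $E\subset A$ an elliptic subgroup with $(E.\Theta)=d$, and $E'$ the complementary elliptic subgroup with respect to $\Theta$. We write $\widetilde\E_d$ for the stack of tuples $(A,\Theta,E,E')$, and $\E_d$ for its quotient by the action of $\sym_2=\{1,\sigma\}$ exchanging $E$ and $E'$.
\end{defn}

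We use the classical gluing description of these tuples, due to Frey and Kani \cite{FK}; see also \cite[Chapter 12]{LB}. The kernel of the sum map $E\times E'\to A$ is the graph of an isomorphism $\phi\colon E[d]\to E'[d]$ which inverts the Weil pairing, and this identifies $\widetilde\E_d$ with the stack of all such triples $(E,E',\phi)$. In terms of lattices, one equips $L=H_1(E,\Z)$ and $L'=H_1(E',\Z)$ with $d$ times their intersection forms. The unimodular overlattices of $L\oplus L'$ in which both summands are primitive then correspond to the form-reversing isomorphisms $\frac1dL/L\to\frac1dL'/L'$. Note that $\sigma$ sends $(E,E',\phi)$ to $(E',E,\phi^{-1})$.

\begin{notation}
Put $G=\SL_2(\Z/d)$, $T=\smat{1}{1}{0}{1}$ and $\eps=\smat{1}{0}{0}{-1}$. For $g\in G$ let $g^\eps=\eps g\eps$. If $M$ is a representation of $G$, then $M^\eps$ is the same vector space with $g$ acting as $g^\eps$.
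\end{notation}

Fix a primitive $d$th root of unity, and let $Y(d)$ be the stack of elliptic curves $E$ with a symplectic isomorphism $\iota\colon E[d]\to(\Z/d)^2$. The formula $\phi=\iota'^{-1}\eps\iota$ defines a map $Y(d)^2\to\widetilde\E_d$. Given $\phi$, one may choose $\iota$ freely and $\iota'$ is then determined, so this map is a $G$-torsor for the action $g(\iota,\iota')=(g\iota,g^\eps\iota')$. Since $\eps^2=1$, exchanging the factors of $Y(d)^2$ replaces $\phi$ by $\phi^{-1}$. Hence
\begin{equation}\label{quot}
\E_d\cong Y(d)^2/(G\rtimes\sym_2),
\end{equation}
where $g$ acts by $(g,g^\eps)$ and $\sigma$ exchanges the factors.

We turn to the representations of $G$, beginning with the case of Wohlfahrt's theorem that we need.

\begin{lem}\label{level}
Let $d=p^k$ with $p$ prime and $k\geq1$, and put $m=d/p$. If a complex representation of $G$ does not factor through $\SL_2(\Z/m)$, then $T$ has an eigenvalue of order $d$ on it.
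\end{lem}

\begin{proof}
Otherwise $T^m$ acts trivially, and so do its conjugates $1+mX$ for
\[ X=\mat{0}{1}{0}{0},\quad \mat{0}{0}{-1}{0},\quad \mat{-1}{1}{-1}{1}. \]
But these generate the kernel of the surjection $G\to\SL_2(\Z/m)$. Indeed, for $k=1$ the first two generate $G$. For $k\geq2$ the map $1+mX\mapsto X$ identifies the kernel with the additive group of traceless matrices over $\Z/p$, of which the three matrices are a basis.
\end{proof}

\begin{prop}\label{tensor}
Let $\rho$ be an absolutely irreducible representation of $G$ over a field $K$ of characteristic zero. Then $(\rho\otimes\rho^\eps)^G$ contains a nonzero symmetric tensor $t_\rho$.
\end{prop}

\begin{proof}
Invariance and symmetry are linear conditions, defined over a finitely generated subfield of $K$. Such a field embeds in $\C$, so we may take $K=\C$. By the Chinese remainder theorem, $\rho$ is a tensor product of irreducible representations of groups $\SL_2(\Z/p^k)$, and the product of tensors for the factors will serve for $\rho$. We may therefore assume that $d=p^k$, that $\rho$ is nontrivial, and that $k$ is as small as possible.

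Choose an invariant Hermitian inner product on $\rho$. By Lemma \ref{level} there is a unit vector $v$ with $Tv=\zeta v$, where $\zeta$ has order $d$. The tensor
\[ t_\rho=\sum_{g\in G}gv\otimes g^\eps v \]
is invariant, and the substitution $g\mapsto g^\eps$ shows that it is symmetric. To see that it is nonzero, put $f(g)=\langle gv,v\rangle$, so that
\begin{equation}\label{bessel}
f(T^xgT^y)=\zeta^{x+y}f(g).
\end{equation}
Suppose that $f(g)\neq0$, and write
\[ g=\mat{\alpha}{\beta}{\gamma}{\delta},\qquad g'=(g^\eps)^{-1}=\mat{\delta}{\beta}{\gamma}{\alpha}. \]
Let $z=d/\gcd(\gamma,d)$. As $\gamma z=0$ in $\Z/d$, we have
\[ T^{\alpha z}g=\mat{\alpha}{\beta+\alpha\delta z}{\gamma}{\delta}=gT^{\delta z}. \]
By \eqref{bessel} this gives $\zeta^{(\delta-\alpha)z}=1$. Thus $\gcd(\gamma,d)$ divides $\delta-\alpha$, which means that $\delta=\alpha+x\gamma$ for some $x\in\Z/d$. Then
\[ T^xg=\mat{\delta}{\beta+x\delta}{\gamma}{\delta}=g'T^x, \]
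and \eqref{bessel} gives $f(g)=f(g')=\overline{f(g^\eps)}$. Consequently
\[ \langle t_\rho,v\otimes v\rangle=\sum_{g\in G}f(g)f(g^\eps)=\sum_{g\in G}|f(g)|^2\geq|f(1)|^2=1.\qedhere \]
\end{proof}

\begin{rem}\label{sign}
For a general finite group with an involution $\eps$, knowing that $g^\eps$ is always conjugate to $g^{-1}$ gives an invariant tensor, but not necessarily a symmetric one. Take the quaternion group with the trivial involution. Every element is conjugate to its inverse, yet the invariant tensor of the two-dimensional irreducible representation is alternating.
\end{rem}

\begin{rem}
The theorem of Ng, Wang and Wilson says that every irreducible complex representation of $G$ has an orthonormal basis $(e_i)$ in which $T$ is diagonal and $S=\smat{0}{1}{-1}{0}$ is symmetric. It is equivalent to Proposition \ref{tensor}, so we have reproved it. Given the basis, take $t_\rho=\sum e_i\otimes e_i$. Conversely, write $t_\rho$ as a symmetric matrix $P$ in any orthonormal basis, and put $Jw=P\overline w$. Then $gJ=Jg^\eps$, so $J^2=PP^\ast$ is a positive scalar by Schur's lemma. After rescaling, $J$ is an antiunitary involution preserving each eigenspace of $T$. In an orthonormal eigenbasis fixed by $J$ we have $P=1$, so the matrices of $g$ and $g'$ are transposes of each other. Finally, $S'=S$.
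\end{rem}

\section{The local systems}

Let $\pi$ be the projection from the universal elliptic curve to its moduli stack $\A_1$. For $a\geq0$ put $\V_a=\Sym^a\mathrm R^1\pi_\ast\Q$, a variation of Hodge structure of weight $a$.

\begin{defn}
Let $a,b\geq0$. We denote by $\U_{a,b}$ the local system on $(\A_1\times\A_1)/\sym_2$ obtained from
\[ (\V_a\boxtimes\V_b)\oplus(\V_b\boxtimes\V_a) \]
by letting $\sigma$ exchange the summands via $x\otimes y\mapsto y\otimes x$. We denote by $\U_a^\pm$ the one obtained from $\V_a\boxtimes\V_a$ by letting $\sigma$ act as $x\otimes y\mapsto\pm y\otimes x$.
\end{defn}

The same symbols stand for the pullbacks of $\V_a$ to $Y(d)$, and of $\U_{a,b}$ and $\U_a^\pm$ to $\E_d$ along the map which forgets $\phi$. Under \eqref{quot}, the latter correspond to the equivariant local systems on $Y(d)^2$ given by the same formulas.

\section{Cohomology of local systems}

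Inner cohomology $H^\ast_!$ is the image of $H^\ast_c\to H^\ast$. Since $Y(d)$ is a connected noncompact curve, $H^0_c$ and $H^2$ of $\V_a$ vanish, and the only inner cohomology group is
\[ \cusp_{a+2}(\Gamma(d))=H^1_!(Y(d),\V_a). \]
By Eichler--Shimura theory \cite{De,Zu} this is the weight $a+1$ part of $H^1(Y(d),\V_a)$, and its complexification is the sum of the space of cusp forms of weight $a+2$ for $\Gamma(d)$ and the complex conjugate of that space.

\begin{notation}
Let $K\supset\Q$ be a splitting field for $G$. A subscript $K$ denotes extension of coefficients, and $\rho$ runs over the irreducible representations of $G$ over $K$, up to isomorphism. We put $M^{(\rho)}=\Hom_G(\rho,M)$.
\end{notation}

\begin{thm}[Petersen]\label{main}
For all $d\geq1$ and $a,b\geq0$ there are isomorphisms of Hodge structures with coefficients in $K$
\begin{align*}
H^2_!(\E_d,\U_{a,b})_K&\cong\bigoplus_\rho\cusp_{a+2}(\Gamma(d))_K^{(\rho)}\otimes\cusp_{b+2}(\Gamma(d))_K^{(\rho)},\\
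H^2_!(\E_d,\U_a^+)_K&\cong\bigoplus_\rho\wedge^2\,\cusp_{a+2}(\Gamma(d))_K^{(\rho)},\\
H^2_!(\E_d,\U_a^-)_K&\cong\bigoplus_\rho\Sym^2\cusp_{a+2}(\Gamma(d))_K^{(\rho)}.
\end{align*}
\end{thm}

\begin{proof}
Put $M=\cusp_{a+2}(\Gamma(d))_K$ and $N=\cusp_{b+2}(\Gamma(d))_K$. By \eqref{quot}, both $H^\ast_c$ and $H^\ast$ of $\E_d$ are the $(G\rtimes\sym_2)$-invariants of the corresponding groups of $Y(d)^2$. Taking invariants is exact, so the same holds for $H^\ast_!$. The K\"unneth isomorphisms for $H^\ast_c$ and $H^\ast$ are compatible, and passing to images gives an isomorphism of $G$-modules
\[ H^2_!(Y(d)^2,\V_a\boxtimes\V_b)_K\cong M\otimes N^\eps. \]

By Schur's lemma, the tensor $t_\rho$ of Proposition \ref{tensor} identifies $\rho^\eps$ with the dual of $\rho$. So for irreducible $\eta$ the space $(\rho\otimes\eta^\eps)^G$ is $Kt_\rho$ if $\eta=\rho$, and is zero if $\eta\not\cong\rho$. Decomposing $M=\bigoplus_\rho\rho\otimes M^{(\rho)}$, and likewise $N$, we obtain an isomorphism
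\begin{equation}\label{iso}
\bigoplus_\rho M^{(\rho)}\otimes N^{(\rho)}\longrightarrow(M\otimes N^\eps)^G,\qquad u\otimes w\longmapsto(u\otimes w)(t_\rho).
\end{equation}
It respects Hodge structures, because $G$ acts on $M$ and $N$ by automorphisms of Hodge structures.

For $\U_{a,b}$, the $G$-invariants are $(M\otimes N^\eps)^G\oplus(N\otimes M^\eps)^G$, and $\sigma$ exchanges the summands. Its fixed space projects isomorphically onto the first summand, and \eqref{iso} gives the first formula.

For $\U_a^\pm$, take $N=M$. As $M$ lies in odd cohomological degree, $\sigma$ acts on $M\otimes M^\eps$ by $x\otimes y\mapsto\mp y\otimes x$. Since $t_\rho$ is symmetric, exchanging the factors of $(u\otimes w)(t_\rho)$ gives $(w\otimes u)(t_\rho)$. Thus $\sigma$ acts on the source of \eqref{iso} by $u\otimes w\mapsto\mp w\otimes u$. Its fixed space is $\bigoplus_\rho\wedge^2M^{(\rho)}$ for $\U_a^+$ and $\bigoplus_\rho\Sym^2M^{(\rho)}$ for $\U_a^-$.
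\end{proof}

\begin{rem}
The isomorphism \eqref{iso} holds for arbitrary $G$-modules over $K$ and is natural in both. The proof therefore also computes $H^\ast$ and $H^\ast_c$ of the three local systems in every degree. One replaces $\cusp_{a+2}(\Gamma(d))$ by $H^\ast(Y(d),\V_a)$ or $H^\ast_c(Y(d),\V_a)$, and for $\U_a^\pm$ one takes the $(\pm1)$-eigenspace of $u\otimes w\mapsto(-1)^{\deg u\deg w}w\otimes u$.
\end{rem}

\end{document}
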